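# Uniqueness and non-uniqueness for the multivariate smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesko and Mentemeier proved that the critical smoothing transform with nonnegative matrix weights has a unique fixed point up to scaling, under several moment and boundedness assumptions. We remove these assumptions, with one proof for the critical and non-critical cases. Beyond the existence of the characteristic exponent α, the only integrability we need is m(θ)<∞ for some θ<α. This is automatic if the mean number of weights is finite. In the critical case with finite variance, we give a necessary and sufficient condition for the logarithmic correction and for non-degeneracy of the derivative martingale. Finally, we show that uniqueness can fail, already in dimension one, if m(θ)<∞ is weakened to a stretched-exponential moment condition.

## 1. Introduction

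### 1.1 Setting

Let $d\ge1$, and let $(T_i)_{i\le N}$ be nonzero random $d\times d$ matrices with nonnegative entries, where $N\in\{0,1,\dots,\infty\}$ is random. A *fixed point* is the law of a random vector $X\in[0,\infty)^d$ such that
$$X\overset d=\sum_i T_iX_i ,$$
where the $X_i$ are i.i.d. copies of $X$, independent of $(T_i)$. It is *nontrivial* if it is not $\delta_0$. With $A_i=T_i^\top$ and $\psi(x)=\mathbb Ee^{-\langle x,X\rangle}$, the equation reads $\psi(x)=\mathbb E\prod_i\psi(A_ix)$.

All vectors below are nonnegative. Put $|x|=\max_jx_j$, $\mathbf 1=(1,\dots,1)$, $\|g\|=|g\mathbf 1|$ and $\iota(g)=\min_{|x|=1}|gx|$.

Attach independent copies $(A_i(v))_i$ of $(A_i)_i$ to the vertices $v$ of the associated Galton–Watson tree, and set $A_\varnothing=\mathrm{Id}$, $A_{vi}=A_i(v)A_v$. Define
$$\mu_n=\mathbb E\sum_{|v|=n}\delta_{A_v},\qquad \mu=\mu_1,\qquad m(s)=\lim_n\Big(\int\|g\|^s\mu_n(dg)\Big)^{1/n},\qquad Y_s=\sum_i\|A_i\|^s .$$
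The function $m$ is log-convex. A matrix is *allowable* if it has no zero row or column, and *positive* if all its entries are positive. The Perron eigenvalue of a positive matrix $a$ is denoted $\varrho(a)$.

Our hypotheses are:

* **(H1)** $\mu$ is carried by the allowable matrices, and the semigroup $\Gamma$ generated by its support in that set contains a positive matrix.
* **(H2)** $\mathbb EN\in(1,\infty]$, and there are $0<\theta<\alpha\le1$ with $\mathbb E(Y_\theta+Y_\alpha)<\infty$, $m(\alpha)=1$ and $m'(\alpha-)\le0$.
* **(H3)** Either $\alpha=1$, or $\{\log\varrho(a):a\in\Gamma\text{ positive}\}$ generates a dense subgroup of $\mathbb R$.

The case $m'(\alpha-)=0$ is called *critical*. Since $Y_\theta\le N+Y_\alpha$, the condition on $\theta$ is automatic when $\mathbb EN<\infty$.

### 1.2 Previous results

**The critical matrix case.** Kolesko and Mentemeier [KM] assume (H1)–(H3), criticality, $N\ge1$ and $\mathbb EN<\infty$. They prove uniqueness up to scaling and regular variation under three further assumptions:

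* logarithmic moment conditions;
* a uniform bound $\iota(A_i)\ge c>0$;
* $\mathbb E(N^{p_0}+Y_1^{p_1})<\infty$ for some $p_0,p_1\ge1$ with $p_0+p_1>2$.

If moreover $\mu$ dominates a multiple of Lebesgue measure on a ball, or has finite support consisting of rank-one matrices, they identify the slowly varying function as a logarithm and prove convergence of the derivative martingale.

Grama, Mentemeier and Xiao [GMX] prove convergence of the derivative martingale, give a sufficient moment condition for its non-degeneracy, and obtain the Seneta–Heyde scaling. They assume that $m$ is finite near $\alpha$, an additional support condition, and the Furstenberg–Kesten condition: all matrices are positive, with uniformly bounded ratios of entries.

**The non-critical matrix case.** Mentemeier [Me] classifies the fixed points when $\mathbb EN<\infty$, $m$ is finite near $\alpha$ and at $1$, and a logarithmic moment of $\iota$ is finite. He also proves existence in the critical case under logarithmic moment conditions.

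**Dimension one.** Following Durrett and Liggett [DL] and Biggins and Kyprianou [BK1, BK2], Alsmeyer, Biggins and Meiners [ABM] prove uniqueness under their condition (A4). It requires either $m(\theta)<\infty$ for some $\theta<\alpha$, or $m'(\alpha)\in(-\infty,0)$ together with an $L\log L$ condition. Aïdékon [A] and Chen [C] found the exact non-degeneracy criterion for the derivative martingale under finite variance. Alsmeyer and Mallein [AM] prove uniqueness under that criterion, without (A4).

### 1.3 New results

Lemma 1 below provides a continuous $\alpha$-homogeneous function $H$, positive off the origin, with $H(\mathbf 1)=1$ and $\mathbb E\sum_iH(A_ix)=H(x)$.

**Theorem A.** *Assume (H1)–(H3).*

1. *A nontrivial fixed point $X$ exists, and the nontrivial fixed points are exactly the laws of $tX$, $t>0$.*
2. *Let $\psi$ be the Laplace transform of $X$. Then $L(r)=r^{-\alpha}(1-\psi(r\mathbf 1))$ is slowly varying at $0$, and uniformly on $|x|=1$,*
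$$\lim_{r\to0}\frac{1-\psi(rx)}{r^\alpha L(r)}=H(x).$$
3. *For each $x\neq0$, the limit $Z(x)=\lim_n\sum_{|v|=n}H(A_vx)L(|A_vx|)$ exists and is finite a.s. It is a.s. positive on survival of the tree, and $\psi(rx)=\mathbb Ee^{-r^\alpha Z(x)}$ for $r\ge0$.*
4. *In the critical case, $L(r)\to\infty$ as $r\to0$.*

Thus the main theorem of [KM] holds without any of its three further assumptions. It also holds without criticality, $N\ge1$ or $N<\infty$.

Now consider the critical case under the finite variance condition
$$\mathbb E\sum_i\|A_i\|^\alpha\log_+^2\|A_i\|<\infty. \tag{V}$$
Lemma 7 provides a bounded $0$-homogeneous function $b$ such that, with $\xi(x)=-\log|x|+b(x)$,
$$\mathcal W_n(x)=\sum_{|v|=n}\xi(A_vx)H(A_vx)$$
is a martingale. This is the derivative martingale of [KM].

**Theorem B.** *Assume (H1)–(H3), criticality and (V). Then $\kappa=\lim_{r\to0}L(r)/|\log r|$ exists in $(0,\infty]$, and $\mathcal W_n(x)\to Z(x)/\kappa$ a.s. for each $x\ne0$. Moreover,*
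$$\kappa<\infty\iff \mathbb E\big[Y_\alpha\log_+^2Y_\alpha\big]<\infty. \tag{1}$$
*Hence the limit of $\mathcal W_n(x)$ is a.s. positive on survival if this moment is finite, and is a.s. zero otherwise.*

The moment condition in (1) implies (V). No density, rank-one or Furstenberg–Kesten assumption is made, and $m$ may be infinite to the right of $\alpha$. Unlike [GMX], we treat only $\alpha\le1$ and do not study the Seneta–Heyde scaling.

The condition $\mathbb EY_\theta<\infty$ is an exponential moment condition on $-\log\|A_i\|$ under the weights $\|A_i\|^\alpha$. No stretched-exponential moment of a given order $\gamma<1$ can replace it.

**Theorem C.** *For every $\gamma\in(0,1)$ there are non-lattice scalar weights $0<T_i\le2$, with $N<\infty$ a.s. and $\mathbb EN=\infty$, such that*
$$\mathbb E\sum_iT_i=1,\qquad \mathbb E\sum_iT_i\log T_i=0,\qquad \mathbb E\sum_iT_i\,e^{|\log T_i|^\gamma}<\infty,$$
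*and there are two nontrivial fixed points, neither of which is a rescaling of the other.*

In particular, (A4) cannot be deleted from the uniqueness theorem of [ABM]. To my knowledge, no such example was known. The example transfers to every $d$ and every $\alpha\le1$: use the matrices $T_i^{1/\alpha}\mathbf 1\mathbf 1^\top/d$ and the transforms $\psi(\langle x,\mathbf 1\rangle^\alpha)$.

**Methods.** The construction of $H$ comes from [K, BDGM]. Studying limits of rescaled transforms as harmonic functions follows [DL, Me, KM], and multiplicative martingales are used as in [BK1, ABM]. Our main tool is a comparison principle for the difference of two solutions (Proposition 6), which replaces renewal theory and regeneration.

Constants $c,C\in(0,\infty)$ may change from line to line. Sections 2–5 assume (H1)–(H3).

## 2. Preliminaries and existence

Write $Pf(x)=\int f(gx)\mu(dg)$. By (H1), there are $k$ and $\varepsilon_0\in(0,1)$ with $\mu_k(\mathcal P)>0$, where $\mathcal P$ is the set of matrices with all entries in $[\varepsilon_0,1/\varepsilon_0]$. For $g\in\mathcal P$ we have $gx\ge\varepsilon_0|x|\mathbf 1$.

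**Lemma 1.** *For $s\in[\theta,\alpha]$ there is a finite measure $\nu_s$ on $\{|y|=1\}$ such that $H_s(x)=\int\langle x,y\rangle^s\nu_s(dy)$ satisfies*
$$H_s(\mathbf 1)=1,\qquad H_s(x)\asymp|x|^s,\qquad PH_s=m(s)H_s .$$
*Some positive $a\in\Gamma$ has $\varrho(a)<1$. Moreover, $m(s)>1$ for $\theta\le s<\alpha$.*

*Proof.* Map a probability measure $\nu$ on $\{|y|=1\}$ to the normalization of
$$\iint|g^\top y|^s\,\delta_{g^\top y/|g^\top y|}\,\mu(dg)\nu(dy).$$
This map is weakly continuous, so it has a fixed point by the Schauder–Tychonoff theorem. After rescaling we obtain $H_s(\mathbf 1)=1$ and $PH_s=zH_s$ for some $z>0$. Monotonicity gives $H_s(x)\le|x|^s$ and $z^kH_s(x)\ge\mu_k(\mathcal P)\varepsilon_0^s|x|^s$. Hence $z^n\asymp\int\|g\|^s\mu_n(dg)$, and $z=m(s)$.

Fix a positive $a_0\in\Gamma$. Then $\varrho(a_0ga_0)\asymp\|g\|$ for $g\in\Gamma$. If all positive elements of $\Gamma$ had $\varrho\ge1$, the norm would be bounded below on $\Gamma$. This would give $m(\alpha)\ge\mathbb EN>1$, a contradiction. So $a$ exists.

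Consider the Markov chain $(X_n)$ that moves from $x\ne0$ to $gx$ with law $H_s(gx)\mu(dg)/(m(s)H_s(x))$. It is scale invariant. Each power $a^l$ lies in the support of some $\mu_n$, and $H_s(gx)/H_s(x)$ is bounded below, uniformly in $x$, for $g$ near $a^l$. Since $\|a^l\|\to0$, we obtain:
$$\text{for each }\varepsilon>0\text{ there are }n,\ p>0\text{ with }\ \mathbf P_x(|X_n|<\varepsilon|x|)\ge p\ \text{ for all }x\ne0. \tag{2}$$
In particular, $\log|X_n|$ is a.s. unbounded.

By convexity, $m$ is nonincreasing on $[\theta,\alpha]$. Suppose $m(s_0)=1$ for some $s_0<\alpha$, and take $s\in(s_0,\alpha)$. Then $(H_{s_0}/H_s)(X_n)$ and $(H_\alpha/H_s)(X_n)$ are nonnegative martingales, so both are a.s. bounded. This makes $\log|X_n|$ a.s. bounded, a contradiction. ∎

From now on put
$$H=H_\alpha,\qquad V=H_\theta,\qquad \lambda=\alpha-\theta .$$
The symbols $X_n,\mathbf P_x,\mathbf E_x$ refer to the chain with $s=\alpha$. Its transition operator is $Qf=P(Hf)/H$.

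Since $m(\theta)>1$ and $V(gx)\le C\|g\|^\theta V(x)$, there are $\eta>0$ and $R_0>1$ such that $\mathcal G=\{g:\iota(g)\ge1/R_0,\ \|g\|\le R_0\}$ satisfies
$$\int_{\mathcal G}V(gx)\mu(dg)\ge(1+2\eta)V(x)\quad\text{for all }x. \tag{3}$$

Let $\mathcal U$ be the class of functions $u=1-\psi$, where $\psi$ is the Laplace transform of a probability measure on $[0,\infty)^d$. These functions are continuous, nondecreasing, concave and subadditive, and vanish at $0$. Write
$$\bar u(r)=u(r\mathbf 1),\qquad \Phi u(x)=\mathbb E\Big[1-\prod_i(1-u(A_ix))\Big].$$
A *solution* is a nonzero $u\in\mathcal U$ with $\Phi u=u$. The map $\Phi$ is monotone, $\Phi u\le Pu$, and $\Phi(su)\ge s\Phi u$ for $s\in[0,1]$.

**Lemma 2.** *Fix $\beta\in(\theta,\alpha)$. There are $n_0,\delta_0,c,C$ such that every $u\in\mathcal U$ with $u\ge\frac12\Phi^nu$ for all $n\le n_0$ satisfies*
$$c\,\bar u(|x|)\le u(x)\le\bar u(|x|), \tag{4}$$
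$$\bar u(sr)\le Cs^\beta\bar u(r)\quad\text{whenever }s\le1\text{ and }\bar u(r)\le\delta_0. \tag{5}$$

*Proof.* With some probability $p>0$, one of the $A_v$ with $|v|=k$ lies in $\mathcal P$. Thus $u(x)\ge\frac p2\bar u(\varepsilon_0|x|)\ge\frac p2\varepsilon_0\bar u(|x|)$. This proves (4) with $c=p\varepsilon_0/2$.

Let $N_{n,s}=\#\{|v|=n:\|A_v\|\ge s\}$. The integral $\int\|g\|^\beta\mu_n(dg)\asymp m(\beta)^n$ grows exponentially. The region $\|g\|\ge1$ contributes $O(1)$, because $m(\alpha)=1$. The region $\|g\|<2^{-Jn}$ contributes at most $C2^{-Jn(\beta-\theta)}m(\theta)^n$, which is $O(1)$ for a large integer $J$. The remainder consists of $Jn$ dyadic shells, so
$$\max_{1\le j\le Jn}2^{-j\beta}\,\mathbb EN_{n,2^{-j}}\to\infty .$$

Fix $n$ and $s_0\le\frac12$ with $c\,\mathbb EN_{n,s_0}>4s_0^{-\beta}$. Choose $\delta_0$ so that $\mathbb E[1-(1-cz)^{N_{n,s_0}}]\ge2s_0^{-\beta}z$ for $0\le z\le\delta_0$. If $\bar u(r)\le\delta_0$, then (4) gives
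$$\bar u(r)\ge\tfrac12\Phi^nu(r\mathbf 1)\ge s_0^{-\beta}\bar u(s_0r).$$
Iteration proves (5). ∎

**Existence of a solution.** Mark each vertex, including the root, independently with probability $\varepsilon$. Let $\mathcal L$ be the set of marked vertices with no marked strict ancestor, and put $Z_\varepsilon(x)=\sum_{v\in\mathcal L}H(A_vx)$. Then
$$\mathbb EZ_\varepsilon(x)=\sum_n\varepsilon(1-\varepsilon)^nH(x)=H(x).$$
Almost surely $Z_\varepsilon(x)$ is the integral of $\langle x,y\rangle^\alpha$ against a finite measure on $\{|y|=1\}$. Hence $e^{-tZ_\varepsilon}$ is the Laplace transform of a stable law or a point mass.

Let $q<1$ be the extinction probability. On survival, $Z_\varepsilon(\mathbf 1)>0$ a.s. We may therefore choose $t=t_\varepsilon$ so that $u_\varepsilon=1-\mathbb Ee^{-tZ_\varepsilon}\in\mathcal U$ satisfies $u_\varepsilon(\mathbf 1)=\min(\delta_0,(1-q)/2)$. Conditioning at the root gives
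$$u_\varepsilon=\varepsilon(1-e^{-tH})+(1-\varepsilon)\Phi u_\varepsilon .$$
Consequently $u_\varepsilon\ge(1-\varepsilon)^n\Phi^nu_\varepsilon$. For small $\varepsilon$, Lemma 2 yields $u_\varepsilon(x)\le C|x|^\theta$ uniformly. The corresponding laws are thus tight, and $u_\varepsilon\to u\in\mathcal U$ along a sequence $\varepsilon\to0$. Since $|\Phi u_\varepsilon-\Phi u|\le P|u_\varepsilon-u|\to0$ by dominated convergence, $u$ is a solution.

## 3. Regular variation

Let $\tau_r=\inf\{n:|X_n|\le r\}$.

**Lemma 3.** *We have $|X_n|\to\infty$ a.s. on $\{\tau_r=\infty\}$, and*
$$\mathbf E_x\big[(r/|X_{\tau_r}|)^\lambda;\ \tau_r<\infty\big]\le C .$$
*For every a.s. finite stopping time $\sigma\le\tau_r$,*
$$\mathbf E_x(r/|X_\sigma|)^\lambda\le C\,\mathbf E_x\big[1\wedge(r/|X_\sigma|)^\lambda\big]. \tag{6}$$
*The constant does not depend on $x$, $r$ or $\sigma$.*

*Proof.* We use the first bound only for $|x|>r$, and all statements are meant for such $x$. Put $F(y)=r^\lambda(V/H)(y)1_{\{|y|>r/R_0\}}$, so that $F(y)\le C(1\wedge(r/|y|)^\lambda)$. For $|y|>r$, (3) and $PV=m(\theta)V$ give
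$$QF(y)\ge(1+\eta)F(y),\qquad \mathbf E_y(r/|X_1|)^\lambda\le CF(y).$$
For any stopping time $\sigma\le\tau_r$, the first inequality yields
$$\eta\,\mathbf E_x\sum_{n<\sigma}F(X_n)\le\liminf_n\mathbf E_xF(X_{\sigma\wedge n})\le C .$$
The second yields $\mathbf E_x[(r/|X_\sigma|)^\lambda;1\le\sigma<\infty]\le C\,\mathbf E_x\sum_{n<\sigma}F(X_n)$. All three claims follow. ∎

Fix any solution $u$, and put
$$D=u/H,\qquad L(r)=D(r\mathbf 1).$$
Then $D\le QD$ and $D(x)\le C|x|^{-\alpha}$. Lemma 2 applies to $u$ for every $\beta\in(\theta,\alpha)$. In particular, $u(x)\le C|x|^\theta$.

**Lemma 4.** *For all sufficiently small $r$ and all $R\ge r$, we have $L(R)\le CL(r)$.*

*Proof.* By (5), $D(y)\le CL(r)(r/|y|)^\lambda$ for $|y|\le r$. For $R>r$,
$$L(R)\le\mathbf E_{R\mathbf 1}[D(X_{\tau_r});\tau_r\le n]+\mathbf E_{R\mathbf 1}[D(X_n);\tau_r>n].$$
By Lemma 3, the first term is at most $CL(r)$. The second tends to $0$ by Lemma 3 and bounded convergence. ∎

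**Proposition 5.** *As $r\to0$, $u(rx)/\bar u(r)\to H(x)$ locally uniformly.*

*Proof.* Put $f_r(x)=u(rx)/\bar u(r)$. For small $r$, subadditivity and Lemmas 2 and 4 give
$$f_r(x)\le C(|x|^\theta+|x|^\alpha),\qquad |f_r(x)-f_r(y)|\le C\|x-y\|_\infty^\theta\quad\text{if }\|x-y\|_\infty\le1 .$$
Hence the set $\Omega$ of locally uniform limit points as $r\to0$ is nonempty and compact. It is invariant under $f\mapsto f(t\,\cdot)/f(t\mathbf 1)$.

Each $f\in\Omega$ is nondecreasing, concave and, by (4), positive off the origin. For $s\le1$, $t>0$ and every $\beta\in(\theta,\alpha)$,
$$cs^\alpha\le f(st\mathbf 1)/f(t\mathbf 1)\le C_\beta s^\beta. \tag{7}$$
Also $Pf=f$. This follows from $u=\Phi u$, dominated convergence and
$$\textstyle\sum z_i-\frac12(\sum z_i)^2\le1-\prod(1-z_i)\le\sum z_i\qquad(0\le z_i\le1). \tag{8}$$

We now use an extremal argument of Choquet–Deny type. Observe that if $h\ge0$ is continuous, $Ph=h$ and $h(x)=0$, then $h(gx)=0$ for all $g\in\Gamma$.

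Fix a positive $a\in\Gamma$ and write $\varrho=\varrho(a)$. By compactness and invariance of $\Omega$, the ratio $f(\varrho x)/f(x)$ attains its maximum $z$ over $f\in\Omega$ and $x\ne0$. Take a maximizing pair $(f,x)$. The observation, applied to $h=zf-f(\varrho\,\cdot)$, gives $f(\varrho a^nx)=zf(a^nx)$ for all $n$.

By the Perron–Frobenius theorem, $a^nx=\varrho^n(w+o(1))$ for a positive eigenvector $w$. Monotonicity and concavity then imply $f(\varrho^{n+1}w)/f(\varrho^nw)\to z$. Thus $f(\varrho^nw)^{1/n}\to z$, and (7) forces $z=\varrho^\alpha$. The same argument applies to the minimum. Therefore
$$f(\varrho x)=\varrho^\alpha f(x)\quad\text{for all }f\in\Omega\text{ and all }x .$$

The numbers $\varrho$ with this property form a closed multiplicative group. Under the density assumption in (H3), every $f\in\Omega$ is therefore $\alpha$-homogeneous. If $\alpha=1$, the same holds: $f(sx)/s$ is monotone in $s$, and it is multiplicatively periodic by Lemma 1.

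Finally, let $z'$ be the maximum of the $0$-homogeneous function $f/H$. Applying the observation to $z'H-f$ and the matrices $a^n$ shows that $z'=f(w)/H(w)$. The same is true of the minimum. So $f/H$ is constant, and $f=H$. ∎

This proves Theorem A(2) for every solution. It also shows that $D(y)/L(|y|)\to1$ as $y\to0$.

## 4. Comparison and the proof of Theorem A

**Proposition 6.** *If $u_1,u_2$ are solutions and $\liminf_{r\to0}\bar u_1(r)/\bar u_2(r)\le1$, then $u_1\le u_2$.*

*Proof.* **Step 1: a linear equation for the difference.** Define
$$k_i(x)=\int_0^1\prod_{j\ne i}\big(1-su_1(A_jx)-(1-s)u_2(A_jx)\big)\,ds,\qquad Kf(x)=\mathbb E\sum_ik_i(x)f(A_ix).$$
Put $U=u_1+u_2$. The sum $\sum_iU(A_ix)$ is integrable. Differentiating the full product in $s$ therefore gives $K(u_1-u_2)=u_1-u_2$.

We claim that for every $\delta>0$ there is $c_\delta>0$ with
$$KU\le U-c_\delta1_{\{|x|>\delta\}}. \tag{9}$$
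Let $z_i=u_1(A_ix)$, $z_i'=u_2(A_ix)$ and $\varphi(s)=1-\prod_i(1-sz_i)$. Since
$$1-sz_j-(1-s)z_j'\le(1-sz_j)(1-(1-s)z_j'),$$
we have $\sum_ik_iz_i\le\int_0^1\varphi'=\varphi(1)$. If two indices satisfy $z_j,z_j'\ge\varepsilon$, then more precisely
$$\sum_ik_iz_i\le\int_0^1(1-\varepsilon(1-s))\varphi'(s)\,ds=\varphi(1)-\varepsilon\int_0^1\varphi\le\varphi(1)-\varepsilon^2/2 .$$
For some $\varepsilon'>0$, with positive probability two of the matrices have $\iota\ge\varepsilon'$. By (4), on this event the last bound holds for all $|x|>\delta$, with $\varepsilon=\varepsilon(\delta)>0$. Taking expectations, and arguing symmetrically for $u_2$, proves (9).

Thus $\widehat Kf=K(Uf)/U$ defines a Markov chain $(\widehat X_n)$ with killing. All functions are set to $0$ at the cemetery. The function $w=(u_1-u_2)/U\in[-1,1]$ is $\widehat K$-harmonic. From $\{|y|>\delta\}$ the chain is killed with probability at least $c_\delta/2$, so it has finite expected number of visits to this set.

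Start the chain at a fixed $x\ne0$. For $r<|x|$, let $\sigma$ be the first time it is killed or enters $\{|y|\le r\}$. Then $\sigma$ has finite mean, and
$$w(x)=\widehat{\mathbf E}\,w(\widehat X_\sigma). \tag{10}$$

**Step 2: tightness of the overshoot.** Fix $\beta\in(\theta,\alpha)$. We show that, for $\varepsilon\in(0,1)$,
$$\limsup_{r\to0}\widehat{\mathbf P}\big(\widehat X_\sigma\text{ is alive and }|\widehat X_\sigma|<\varepsilon r\big)\le C\varepsilon^{\beta-\theta}. \tag{11}$$

We have $1-k_i(y)\le\min(1,C|y|^\theta Y_\theta)$. By (3) and dominated convergence, we can fix $\delta>0$ such that
$$\mathbb E\sum_ik_i(y)V(A_iy)1_{\{A_i\in\mathcal G\}}\ge(1+\eta)V(y)\quad\text{for }|y|\le\delta .$$
For small $r<\delta$, define the bounded function
$$F(y)=\frac{\bar U(r)}{r^\theta}\,\frac{V(y)}{U(y)}\,1_{\{r/R_0<|y|\le R_0\delta\}} .$$
Then $\widehat KF\ge(1+\eta)F$ on $\{r<|y|\le\delta\}$. Outside this set $F\le C$ uniformly in $r$, by (4), concavity and $\bar U(r)\le Cr^\theta$. Now
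$$\widehat{\mathbf E}\sum_{n<\sigma}(\widehat KF-F)(\widehat X_n)\le\widehat{\mathbf E}F(\widehat X_\sigma)\le C,$$
and the expected number of visits to $\{|y|>\delta\}$ is finite. Hence, uniformly in $r$,
$$\widehat{\mathbf E}\sum_{n<\sigma}F(\widehat X_n)1_{\{|\widehat X_n|\le\delta\}}\le C. \tag{12}$$

By (5), $U(z)\le C\varepsilon^{\beta-\theta}\bar U(r)r^{-\theta}V(z)$ for $|z|<\varepsilon r$. Since $K\le P$, the probability of jumping into $\{|z|<\varepsilon r\}$ from a point $y$ with $r<|y|\le\delta$ is at most $C\varepsilon^{\beta-\theta}F(y)$. By (12), such jumps contribute at most $C\varepsilon^{\beta-\theta}$ to (11).

The chain makes only finitely many jumps from $\{|y|>\delta\}$, and each ends at a nonzero vector or at the cemetery. So the probability that one of them lands in $\{0<|z|\le r\}$ tends to $0$ with $r$. This proves (11).

**Step 3: conclusion.** Choose $r_n\to0$ with $\lim\bar u_1(r_n)/\bar u_2(r_n)\le1$. By Proposition 5,
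$$\limsup_n\ \sup_{\varepsilon r_n\le|y|\le r_n}w(y)\le0 .$$
Then (10) and (11) give $w(x)\le C\varepsilon^{\beta-\theta}$. Let $\varepsilon\to0$. ∎

**Proof of Theorem A(1).** Let $u,u_1$ be solutions, and put $l=\liminf_{r\to0}\bar u_1(r)/\bar u(r)$. Each $u(t\,\cdot)$ is a solution, and $\bar u(tr)/\bar u(r)\to t^\alpha$. Proposition 6 gives $u_1\le u(t\,\cdot)$ if $t^\alpha>l$, and $u_1\ge u(t\,\cdot)$ if $t^\alpha<l$.

The value $l=0$ would force $u_1=0$, and $l=\infty$ would contradict continuity of $u_1$ at $0$. Hence $u_1=u(l^{1/\alpha}\,\cdot)$. ∎

**Proof of Theorem A(3).** The products $\Psi_n(x)=\prod_{|v|=n}\psi(A_vx)$ form a bounded martingale. Write its limit as $e^{-Z(x)}$, so that $\psi(x)=\mathbb Ee^{-Z(x)}$.

Take $u_1=u_2=u$ in the definition of $K$. By induction,
$$K^nf(x)=\mathbb E\sum_{|v|=n}f(A_vx)\prod_{|v'|=n,\ v'\ne v}\psi(A_{v'}x).$$
Together with (9), this gives
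$$\mathbb E\Big[\inf_n\Psi_n(x)\cdot\#\{v:|A_vx|>\delta\}\Big]\le\sum_nK^n1_{\{|\cdot|>\delta\}}(x)\le U(x)/c_\delta .$$
The infimum is a.s. positive on $\{Z(x)<\infty\}$, an event of probability at least $\psi(x)$. Taking $x=r\mathbf 1$ and letting $r\to0$, we conclude that
$$\sup_{|v|=n}\|A_v\|\to0\quad\text{a.s.} \tag{13}$$
Consequently
$$Z(x)=\lim_n\sum_{|v|=n}u(A_vx)=\lim_n\sum_{|v|=n}H(A_vx)L(|A_vx|).$$
Slow variation gives $Z(rx)=r^\alpha Z(x)$ a.s. Thus $\psi(rx)=\mathbb Ee^{-r^\alpha Z(x)}$, and letting $r\to0$ shows that $Z(x)<\infty$ a.s.

Put $p(x)=\mathbb P(Z(x)=0)=\mathbb P(\langle x,X\rangle=0)$ and $p_*=\sup_{x\ne0}p(x)$. By (4), $p_*<1$. The fixed point equation gives $p(x)=\mathbb E\prod_ip(A_ix)$, so $p_*\le\mathbb Ep_*^N$. This forces $p_*\le q$. Since $Z(x)=0$ on extinction, $Z(x)>0$ a.s. on survival. ∎

**Proof of Theorem A(4).** Suppose that $L$ does not tend to infinity. By Lemma 4, $D$ is bounded. Start at $|x|=1$ and stop the submartingale $D(X_n)$ when $|X_n|$ first exceeds $R$. This gives
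$$c\le D(x)\le CR^{-\alpha}+C\,\mathbf P_x\big(\sup_n|X_n|\le R\big).$$
For a large fixed $R$, the last probability is therefore bounded below, uniformly in $|x|=1$.

Combining this with (2), we find $n_1$ and $p>0$ such that, from every $x$, with probability at least $p$ we have $|X_n|<|x|/e$ for all $n\ge n_1$. So the expected number of visits to any shell $\{e^{-j-1}<|y|\le e^{-j}\}$ is at most $n_1/p$.

On $\{\sup_n|X_n|\le R\}$, the time $\tau_r$ is at most the number of visits to $\{r<|y|\le R\}$. Markov's inequality now gives a constant $C_1$ with
$$\mathbf P_{\mathbf 1}\big(\tau_r\le C_1|\log r|\big)\ge c\quad\text{for small }r .$$
For $s\in[\theta,\alpha)$, stopping the nonnegative martingale $m(s)^{-n}(H_s/H)(X_n)$ yields
$$1\ge c_s\,r^{s-\alpha}m(s)^{-C_1|\log r|}.$$
Letting $r\to0$ gives $\log m(s)\ge(\alpha-s)/C_1$. Hence $m'(\alpha-)<0$, contrary to criticality. ∎

## 5. Proof of Theorem B

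Assume criticality and (V). Put $S_n=-\log|X_n|$. For all $x$ and $t\ge0$,
$$\mathbf P_x(S_1-S_0>t)\le Ce^{-\lambda t},\qquad \mathbf P_x(S_1-S_0<-t)\le C\int_{\|g\|>e^t}\|g\|^\alpha\mu(dg). \tag{14}$$
Thus $|S_1-S_0|$ is stochastically dominated, uniformly in $x$, by a square-integrable variable.

### 5.1 The centred walk

The function $b$ below appears in [KM, GMX]. We construct it under our weaker assumptions by the Doeblin–Fortet method.

**Lemma 7.** *The limit $b(x)=\lim_n\mathbf E_x(S_n-S_0)$ exists uniformly and is bounded. The function $\xi(x)=-\log|x|+b(x)$ satisfies $Q\xi=\xi$.*

*Proof.* Let $\mathfrak d\in[0,\infty]$ be Hilbert's projective distance, and let $\Delta(g)$ be the $\mathfrak d$-diameter of the image of the cone under $g$. Birkhoff's theorem [B] states that $\mathfrak d(gx,gy)\le\tanh(\Delta(g)/4)\,\mathfrak d(x,y)$. Hence $g$ has Lipschitz constant at most $1\wedge\Delta(g)$ for the distance $1\wedge\mathfrak d$.

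Write $X_n=G_nx$, where $G_n$ has law $H(gx)\mu_n(dg)/H(x)$. The product over each block of $k$ steps lies in $\mathcal P$ with conditional probability bounded below, and $\Delta$ is bounded on $\mathcal P$. Therefore
$$\epsilon_n:=\sup_x\mathbf E_x[1\wedge\Delta(G_n)]\to0 .$$
The densities of $G_n$ under $\mathbf P_x$ and $\mathbf P_y$ have ratio between $e^{-2\mathfrak d(x,y)}$ and $e^{2\mathfrak d(x,y)}$. Also, as laws of the matrix sequence, $\mathbf P_x\ge c1_{\{G_k\in\mathcal P\}}\mathbf P_{\mathbf 1}$ for all $x$. So these laws share a component of mass $p>0$.

For bounded measurable $0$-homogeneous $f$, let $[f]$ be its Lipschitz constant for $1\wedge\mathfrak d$. From
$$Q^nf(x)-Q^nf(y)=\mathbf E_x[f(G_nx)-f(G_ny)]+(\mathbf E_x-\mathbf E_y)f(G_ny)$$
we obtain, for $n\ge k$,
$$[Q^nf]\le\epsilon_n[f]+C\operatorname{osc}f,\qquad \operatorname{osc}Q^nf\le\epsilon_n[f]+(1-p)\operatorname{osc}f .$$
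For large $n$, $Q^n$ therefore contracts the seminorm $\operatorname{osc}f+\frac p{2C}[f]$ by the factor $1-p/2$. Hence, if $[f]<\infty$, then $Q^nf$ converges to a constant uniformly and exponentially fast.

The function $f(x)=\mathbf E_x(S_1-S_0)$ is bounded by (14). It has $[f]<\infty$ by the density ratio bound and because $|\log|gx|-\log|gy||\le\mathfrak d(x,y)$ when $|x|=|y|=1$. So for some constant $\gamma_0$, the functions $\mathbf E_x(S_n-S_0)-n\gamma_0$ converge uniformly to a bounded function.

It remains to show that $\gamma_0=0$. For $0<t\le\lambda$ we have $\mathbf E_{\mathbf 1}e^{tS_n}\asymp m(\alpha-t)^n$. Jensen's inequality gives $t\gamma_0\le\log m(\alpha-t)=o(t)$, so $\gamma_0\le0$. If $\gamma_0<0$, fix $n$ with $\sup_x\mathbf E_x(S_n-S_0)\le-1$. By (14),
$$\sup_x\mathbf E_xe^{t(S_n-S_0)}\le1-t+Ct^2<1$$
for small $t>0$. This implies $m(\alpha-t)<1$, contradicting Lemma 1. The identity $Q\xi=\xi$ now follows from the Markov property. ∎

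Thus $M_n=\xi(X_n)$ is a martingale. Its absolute increments are conditionally dominated by a variable $\zeta$ with $\mathbb E\zeta^2<\infty$. For $R\ge1$, let
$$\sigma=\sigma_R=\inf\{n:M_n\notin(0,R)\},\qquad p_R(x)=\mathbf P_x(M_\sigma\ge R).$$

**Lemma 8.** *Let $t=\xi(x)\in(0,R)$. Then $\mathbf E_x\sigma<\infty$. With constants independent of $x$ and $R$:*

1. *$g_j:=\mathbf E_x\#\{n<\sigma:M_n\in[j,j+1)\}\le C(1+t)$ for all $j\ge0$;*
2. *$Rp_R(x)\le(1+\varepsilon)t+C_\varepsilon$ for every $\varepsilon>0$;*
3. *$\mathbf E_xe^{\lambda(M_\sigma-R)}\le C(p_R(x)+e^{-\lambda R})$.*

*Moreover, $\mathbf E_x(M_\sigma)_+\le C(1+t)$, and $\liminf_{R\to\infty}Rp_R(x)\ge t$ for fixed $x$.*

*Proof.* By (2), there are $l$ and $p>0$ with $\mathbf P_y(M_l-M_0\ge2)\ge p$ for all $y$. So $\mathbf E_x\sigma<\infty$. Hence $\omega=\mathbf E_x(M_\sigma)_-$ is finite, and $\mathbf E_x(M_\sigma)_+=t+\omega$.

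Let $\varphi(z)=(z-j-1)_+$. The submartingale $\varphi(M_n)$ has expected $l$-step increment at least $p$ when $M_n\in[j,j+1)$. Telescoping gives
$$pg_j\le\mathbf E_x\sum_{n<\sigma}\big(\varphi(M_{n+l})-\varphi(M_n)\big)\le\sum_{i<l}\mathbf E_x(M_{\sigma+i})_+\le C(1+t+\omega).$$
For $J>0$, summing over the position just before exit gives
$$\omega\le J+\sum_{j\ge0}g_j\,\mathbb E(\zeta-j-J)_+ .$$
Since $\mathbb E\zeta^2<\infty$, we have $\sum_j\mathbb E(\zeta-j-J)_+\to0$ as $J\to\infty$. Thus $\omega\le\varepsilon t+C_\varepsilon$. This proves the first two items and the bound on $\mathbf E_x(M_\sigma)_+$.

The third item is (6) with $r=e^{-R-\|b\|_\infty}$. It implies $t\le\mathbf E_x(M_\sigma)_+\le(R+C)p_R(x)+Ce^{-\lambda R}$, which gives the last claim. ∎

### 5.2 The limit κ

Put $\ell(t)=L(e^{-t})$, so that $D(y)\sim\ell(\xi(y))$ as $y\to0$. For large $R$ and $\xi(y)\ge R$, Lemmas 2 and 4 give
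$$c\,\ell(R)\le D(y)\le C\ell(R)e^{\lambda(\xi(y)-R)/2}. \tag{15}$$

Fix $x$ with $\xi(x)>0$. By Lemma 8, $\mathbf E_x[e^{\lambda(M_\sigma-R)}\mid M_\sigma\ge R]$ stays bounded as $R\to\infty$. Also $D$ is bounded on $\{\xi\le0\}$. Slow variation and (15) therefore yield
$$D(x)\le\mathbf E_xD(X_\sigma)\le C+(1+o(1))\,\ell(R)\,p_R(x)\qquad(R\to\infty).$$

Let $\kappa=\liminf\ell(R)/R$. If $\kappa<\infty$, Lemma 8 gives
$$D(x)\le C+\kappa\big((1+\varepsilon)\xi(x)+C_\varepsilon\big).$$
Hence $\ell(R)/R\to\kappa$ in all cases. The value $\kappa=0$ would make $D$ bounded, contrary to Theorem A(4).

We have shown that $\xi(y)/L(|y|)\to1/\kappa$ as $y\to0$. Together with (13) and Theorem A(3), this gives $\mathcal W_n(x)\to Z(x)/\kappa$ a.s. It remains to prove (1).

### 5.3 Sufficiency

Assume $\mathbb EY_\alpha\log_+^2Y_\alpha<\infty$. For $a>0$, put $u_a=u(e^{-a}\,\cdot)$ and $D_a=u_a/H$. Since $u_a$ is a solution and $u(y)\le C|y|^\theta$, (8) implies
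$$D_a(x)\ge\mathbb E\Big[(1-\chi(x))\sum_i\frac{H(A_ix)}{H(x)}D_a(A_ix)\Big],\qquad \chi(x)=\min\big(1,Ce^{-\theta a}|x|^\theta Y_\theta\big).$$
By (15), $D_a\ge c_a\ell(R)$ on $\{\xi\ge R\}$ for large $R$. So
$$w=\big(p_R-D_a/(c_a\ell(R))\big)_+$$
is bounded and vanishes outside $\{0<\xi<R\}$. Inside this set $p_R=Qp_R$, and hence $w\le Qw+E$, where
$$E(x)=\mathbb E\Big[\chi(x)\sum_i\frac{H(A_ix)}{H(x)}p_R(A_ix)\Big].$$

Lemma 8 gives $p_R\le C(1+\xi_+)/R$ everywhere. The function $s^\alpha(1+\log_+(1/s))$ is increasing up to a constant factor. So for $\xi(x)\in[j,j+1)$ we have $E(x)\le Ce_j(a)/R$, where
$$e_j(a)=\mathbb E\Big[\min\big(1,e^{-\theta(a+j)}Y_\theta\big)\sum_i\|A_i\|^\alpha\big(1+j+\big|\log\|A_i\|\big|\big)\Big].$$
The sum over $j\ge0$ of these integrands is at most
$$C\Big(Y_\alpha(1+\log_+Y_\theta)^2+\sum_i\|A_i\|^\alpha\log^2\|A_i\|\Big).$$
This is integrable by (H2), (V) and the bound
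$$Y_\alpha\log_+^2Y_\theta\le2Y_\alpha\log_+^2Y_\alpha+2Y_\alpha\log_+^2(Y_\theta/Y_\alpha)\le2Y_\alpha\log_+^2Y_\alpha+2Y_\theta .$$
By dominated convergence, $\sum_je_j(a)\to0$ as $a\to\infty$.

Fix $x$ with $\xi(x)=1$. For a large fixed $a$ and all large $R$, Lemma 8 gives
$$w(x)\le\mathbf E_x\sum_{n<\sigma}E(X_n)\le\frac CR\sum_je_j(a)\le\frac1{2R}.$$
Since $\liminf Rp_R(x)\ge1$, it follows that $\liminf RD_a(x)/(c_a\ell(R))\ge\frac12$. Thus $\kappa<\infty$.

### 5.4 Necessity

Assume $\kappa<\infty$, so that $D\le C(1+\xi_+)$. Put $G=QD-D\ge0$, and fix $x$ with $\xi(x)=1$. By Lemma 8,
$$\mathbf E_x\sum_{n<\sigma_R}G(X_n)\le\mathbf E_xD(X_{\sigma_R})\le C .$$
With $\sigma_\infty=\inf\{n:M_n\le0\}$, letting $R\to\infty$ gives
$$\mathbf E_x\sum_{n<\sigma_\infty}G(X_n)<\infty. \tag{16}$$

Let $B_R=\{y:R/2\le\xi(y)\le3R,\ y\ge(\varepsilon_0^2/d)|y|\mathbf 1\}$. For large $R$, the expected number of visits to $B_R$ before $\sigma_\infty$ is at least $cR$. To see this, combine the following facts, taking $\varepsilon$ small.

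* By Lemma 8, $\mathbf P_x(R\le M_{\sigma_R}\le2R)\ge c/R$.
* From a point with $\xi\in[R,2R]$, the martingale leaves $[R/2,3R]$ within $\varepsilon R^2$ steps with probability at most $C\varepsilon$, by Doob's inequality.
* At each time $n\ge k$, the directional condition in $B_R$ holds with probability bounded below, since it holds when the last $k$ steps have product in $\mathcal P$.

Put $Y^{(R)}=\sum_i\|A_i\|^\alpha1_{\{\|A_i\|\le e^{R/4}\}}$. For $y\in B_R$ and large $R$, each index counted in $Y^{(R)}$ satisfies $D(A_iy)\ge cR$ and $H(A_iy)\ge c\|A_i\|^\alpha H(y)$. Also
$$H(y)G(y)=Pu(y)-\Phi u(y)\ge\mathbb E\Big(\sum_iu(A_iy)-1\Big)_+ .$$
Since $1/H(y)\le Ce^{3\alpha R}$, we get $G\ge cR\,\mathbb E(Y^{(R)}-e^{4\alpha R})_+$ on $B_R$.

Let $R$ run through the powers of $8$. The sets $B_R$ are disjoint, so (16) gives
$$\sum_RR^2\,\mathbb E\big(Y^{(R)}-e^{4\alpha R}\big)_+<\infty .$$
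By (V), $\sum_RR^2\,\mathbb E(Y_\alpha-Y^{(R)})<\infty$. Hence $\sum_RR^2\,\mathbb E(Y_\alpha-e^{4\alpha R})_+<\infty$, which implies $\mathbb EY_\alpha\log_+^2Y_\alpha<\infty$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

The notation of this section is independent of the preceding ones. We use rare, very large families to connect scale $y_j$ directly with scale $y_{j+2}$. One solution follows the even scales, and another follows the odd scales.

**The weights.** Fix $\gamma'\in(\gamma,1)$ and an integer $\Lambda$ with $\Lambda^{1-\gamma'}\ge24$. Put
$$y_j=\Lambda^j,\qquad p_j=2^{-y_{j+2}^{\gamma'}},\qquad h_j=4^{j+2}.$$
Let $j_0$ be large, depending only on $\gamma'$ and $\Lambda$. Define a measure on pairs $(a,b)$ by
$$\Pi=s_1\delta_{(-1,2)}+s_2\delta_{(\log_23,\,2)}+\sum_{j\ge j_0}\Big(2^{-j}\delta_{(0,y_j)}+p_j\delta_{(2y_{j+2},\,y_j)}+\frac{p_j}{h_j}\delta_{(3y_{j+2},\,y_j)}\Big).$$
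The series has arbitrarily small mass and first $a$-moment when $j_0$ is large. So we can choose $s_1,s_2>0$ such that $\Pi$ is a probability measure with $\int a\,d\Pi=0$. We call the three atoms in the $j$-th bracket the atoms of *index* $j$.

For each atom $(a,b)$, with probability $2^{-b}\Pi\{(a,b)\}$ let there be $2^{a+b}$ weights, all equal to $2^{-a}$. With the remaining probability, which is at least $3/4$, let $N=0$. Then
$$\mathbb E\sum_iT_i\,\varphi(-\log_2T_i)=\int\varphi(a)\,d\Pi .$$
All the stated properties of the weights follow. They are non-lattice because the values $2$ and $1/3$ occur.

**Approximating equations.** Let $n\ge j_0+2$. Replace the events of index at least $n$ by $N=0$, and write $\Pi_n$ and $\Phi_n$ for the resulting measure and map. For $\pi\in[0,\frac12]$ consider
$$u(x)=\Phi_nu(x)+\pi\big(1-\exp(-2^{y_n}x)\big).$$
This is a smoothing equation with an additive term $2^{y_n}$, present on a subevent of $\{N=0\}$ of probability $\pi$. The right side preserves $\mathcal U$, and it contracts the norm $\sup_{x>0}|u(x)|/x$ by the factor $1-2^{-n}$. Iteration from $0$ gives a solution in $\mathcal U$ of finite norm, depending continuously on $\pi$.

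Put $D(t)=2^tu(2^{-t})$, a bounded nondecreasing function. The value $D(2y_{j_0+1})$ is $0$ when $\pi=0$ and exceeds $1$ when $\pi=\frac12$. Choose $\pi$ so that
$$D(2y_{j_0+1})=1 .$$
Both $1-(1-z)^l$ and $1-e^{-lz}$ lie between $\frac12\min(1,lz)$ and $\min(1,lz)$. Therefore
$$\tfrac12I(t)\le D(t)\le I(t),\qquad I(t)=\int\min\big(2^{t-b},D(t+a)\big)\,d\Pi_n+\pi\min(2^t,2^{y_n}). \tag{17}$$

**Step 1: a priori bounds.** We claim that
$$D(2y_j)\le2^{y_j/4}\qquad(j_0\le j\le n+1), \tag{18}$$
$$D(2y_j)\ge\frac{p_j}2\Big(D(2y_{j+2})+\frac{D(3y_{j+2})}{h_j}\Big)\qquad(j_0\le j<n). \tag{19}$$
The normalization gives (18) for $j_0$ and $j_0+1$. Suppose (18) holds for some $j<n$. Since $j_0$ is large, $p_j2^{y_j}/(2h_j)>2^{y_j/4}$. So in (17) at $t=2y_j$, for both atoms of index $j$ with $a>0$, the minimum must equal $D(t+a)$. This gives (19). It follows that $D(2y_{j+2})\le2p_j^{-1}2^{y_j/4}\le2^{y_{j+2}/4}$, which completes the induction.

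Taking $t=y_n$ in (17) also gives
$$\pi2^{y_n}\le2D(y_n),\qquad\text{hence}\qquad \pi\le2^{1-3y_n/4}. \tag{20}$$

**Step 2: an upper bound.** For $j_0<j\le n-2$, we claim that
$$D(y_{j+2}/4)\le2^{j+2}E_j+p_jD(2y_{j+2}), \tag{21}$$
where
$$E_j=p_j\Big(D(3y_{j+2})+\frac{D(4y_{j+2})}{h_j}\Big)+2p_{j+1}D(4y_{j+3})+3\cdot2^{-y_{j+2}/4}.$$

Put $t_j=y_{j+2}/2$. Let $\rho$ be the $a$-marginal of the part of $\Pi$ consisting of the two initial atoms, all atoms of index less than $j$, and the atoms $(0,y_j)$ and $(0,y_{j+1})$. Its mass $|\rho|$ is at most $1-2^{-j-2}$, and its support lies in $[-1,3y_{j+1}]$.

For $t\le t_j$, the other atoms of indices $j$ and $j+1$ contribute to $I(t)$ at most the first two terms of $E_j$. Atoms of higher index contribute at most $2^{-y_{j+2}/2}$. By (20), the last term of $I(t)$ is at most $2^{1-y_{j+2}/4}$. Thus
$$D(t)\le\int D(t+a)\rho(da)+E_j\qquad(t\le t_j).$$

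Set $z=4y_{j+2}^{\gamma'-1}\le4\cdot24^{-j-2}$. For $i<j$,
$$3zy_{i+2}\le12\Lambda^{\gamma'-1}y_{i+2}^{\gamma'}\le\tfrac12y_{i+2}^{\gamma'} .$$
Consequently, since $j_0$ is large,
$$\int(2^{za}-1)\rho(da)\le z\int a_+2^{za}\rho(da)\le z\Big(C+\sum_{i\ge1}6y_{i+2}\sqrt{p_i}\Big)\le2^{-j-2}.$$
So $\int2^{za}\rho(da)\le1$. Now consider
$$F(t)=D(t)-2^{j+2}E_j-D(2y_{j+2})\,2^{z(t-t_j)},\qquad t\le t_j+3y_{j+1}.$$
This function is bounded above. It is nonpositive for $t>t_j$, and it satisfies $F(t)\le\int F(t+a)\rho(da)$ for $t\le t_j$. Hence $\sup F_+\le|\rho|\sup F_+$, so $F\le0$. Taking $t=t_j/2$ and using $2^{-zt_j/2}=p_j$ proves (21).

**Step 3: slow growth on alternate scales.** For $j_0<j\le n$ with $j\equiv n\pmod 2$, we claim that
$$D(y_{j+2}/4)\le16^jD(2y_j). \tag{22}$$

By (17), $D(\infty)\le(1-2^{-n})D(\infty)+\pi2^{y_n}$. With (20) this gives $D(\infty)\le2^{n+1}D(y_n)$, which proves (22) for $j=n$.

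Suppose (22) holds for $j+2$. Since $\Lambda\ge16$, we have $D(4y_{j+3})\le h_j^2D(2y_{j+2})$. By (19), the first term of $E_j$ is then at most $2h_jD(2y_j)$. The second is at most $D(2y_j)$, because $4h_j^2p_{j+1}\le p_j$. The third is at most $1\le D(2y_j)$. So (21) and (19) give
$$D(y_{j+2}/4)\le\big(2^{j+2}(2h_j+2)+2\big)D(2y_j)\le16^jD(2y_j).$$
Downward induction proves (22).

**Step 4: two fixed points.** By (18), $u(2^{-2y_j})\le2^{-7y_j/4}$ for all $n\ge j$, so the approximating laws are tight. Take a subsequential limit $u_0$ along even $n$, and a subsequential limit $u_1$ along odd $n$. Since $\pi\to0$ and $N<\infty$ a.s., both satisfy $u=\Phi u$. Both are nonzero by the normalization.

The corresponding functions $D_0,D_1$ satisfy (21) for all $j>j_0$. They satisfy (22) for even and odd $j>j_0$, respectively.

Suppose $u_1=u_0(c\,\cdot)$ for some $c>0$. By concavity, $D_1\asymp D_0$. Combining the two parities gives
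$$D_0(2y_{j+1})\le D_0(y_{j+2}/4)\le C16^jD_0(2y_j)\quad\text{for all }j>j_0 .$$
Thus $\log D_0(2y_j)=O(j^2)$. But $\log(1/p_j)$ grows exponentially in $j$, so the right side of (21) for $D_0$ tends to $0$. Its left side is at least $1$. This contradiction proves Theorem C. ∎
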